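\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\eu}{eu}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\coker}{coker}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\one}{\mathbf{1}}
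\newcommand{\x}{\times}

\title[Integral cohomology of $\SL(2,\CC)$-character varieties]{Integral cohomology of $\SL(2,\CC)$-character varieties \\ of complex curves of genus $g\geq 3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the compactly supported cohomology, with integer coefficients, of the singular $\SL(2,\CC)$-character variety of a complex curve of any genus $g\geq 3$. These are the groups whose weighted Euler characteristic is the E-polynomial found by Mart\'{\i}nez and Mu\~noz. We list all their cyclic summands. In particular, there is torsion at a prime if and only if that prime is at most $g$. The method is to stratify the nilpotent cone and to restrict its equivariant homology to the reducible locus.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth complex projective curve of genus $g$. Its $\SL(2,\CC)$-character variety is the affine quotient
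$$
\cM=\Big\{(A_1,B_1,\ldots,A_g,B_g)\in\SL(2,\CC)^{2g}\ \Big|\ \prod_{i=1}^g[A_i,B_i]=\Id\Big\}/\!/\SL(2,\CC).
$$
Replacing $\Id$ by $-\Id$ gives the twisted character variety $\cM^1$. Both are homeomorphic to moduli spaces of trace-free Higgs bundles of rank $2$ with fixed determinant \cite{Hi,Si}.

The variety $\cM^1$ is smooth, and its cohomology groups are known. The Betti numbers are due to Hitchin \cite{Hi}, and the mixed Hodge numbers are in \cite{HRV,dCHM}. There is no torsion, because there is none in the fixed loci of Hitchin's circle action (see \cite{AB,GS}).

The variety $\cM$ is singular, and less is known about it. Its E-polynomial was found by Logares, Mu\~noz and Newstead \cite{LMN} for $g\leq 2$. For $g=3$, Mart\'{\i}nez and Mu\~noz \cite{MM} obtained
\begin{equation}\label{eq:MM}
e(\cM)=q^{12}-4q^{10}+74q^8+375q^6+16q^4+q^2+1 .
\end{equation}
They then treated every genus \cite{MM2}, and Baraglia and Hekmati \cite{BH} gave an arithmetic proof which also covers rank $3$. Daskalopoulos, Wentworth and Wilkin \cite{DWW} computed the ordinary rational cohomology of $\cM$. Mauri \cite{Mau} gave closed formulas for its intersection Poincar\'e polynomial and its intersection E-polynomial.

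An E-polynomial is an alternating sum over the groups $H_c^*(\cM)$. It determines none of them and does not see their torsion. In this paper we compute the groups themselves. We write $\ZZ_n=\ZZ/n\ZZ$.

\begin{thm}\label{thm:main}
Let $g\geq 3$ and $m=2g-2$. The torsion subgroup of $H_c^*(\cM,\ZZ)$ is the direct sum of the following groups.
\begin{itemize}
\item[(a)] A group $\ZZ_2^{\binom{2g}{k}}$ in degree $i+2j+2$ for each triple $(i,j,k)$ such that $j\geq1$, $0\leq k\leq 2g$, $i\equiv j\pmod 2$ and
$$
j+2\leq i\leq\begin{cases}2g+k-1&\text{if } j<m-1,\\ 2g+k-3&\text{if } j=m-1,\\ 2g+k-4&\text{if } j>m-1,\end{cases}
$$
except that, for each $1\leq l\leq g$, one summand $\ZZ_2$ in degree $6g-7+2l$ is replaced by $\ZZ_{2l}$.
\item[(b)] The group $\ZZ_m^{\binom{2g}{2l+1}-2g}\oplus\ZZ_{\gcd(m,\,g-1-l)}^{2g}$ in degree $6g-4+2l$, for each $0\leq l\leq g-1$.
\item[(c)] The group $\ZZ_2$ in degree $8g-5$.
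\end{itemize}
In particular, the primes at which $H_c^*(\cM,\ZZ)$ has torsion are exactly those not exceeding $g$.
\end{thm}

The same computation gives the free part. Put $W(q,t)=\sum\dim\mathrm{Gr}^W_iH_c^k(\cM,\QQ)\,q^{i/2}t^k$, and define $IW(q,t)$ in the same way from $IH_c^*(\cM,\QQ)$.

\begin{thm}\label{thm:rank}
For $g\geq3$,
$$
W=IW+2^{2g}q^mt^{2m+1}+\sum_{j=1}^{m-2}\ \sum_{k\equiv j\,(2)}\binom{2g}{k}q^{j+k}t^{2g+1+2j+k}-(1+t)\sum_{l=1}^gq^{m-2+2l}t^{6g-8+2l}.
$$
\end{thm}

The polynomials $IW(1,t)$ (up to Poincar\'e duality) and $IW(q,-1)$ are the ones given in \cite[Section 1.2]{Mau}. Setting $q=1$ therefore gives all the ranks. Setting $t=-1$ gives Mauri's relation between the two E-polynomials, and so returns (\ref{eq:MM}) for $g=3$. In that genus the non-zero groups $H_c^k(\cM,\ZZ)$ are the following.
$$
\begin{array}{c|cccccccc}
k&7&9&10&11&12&13&14&15\\ \hline
\text{rank}&0&64&6&1&85&20&401&26\\
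\text{torsion}&\ZZ_2^{64}&\ZZ_2^{64}&\ZZ_2^{64}&\ZZ_2^{57}&\ZZ_2^{63}&\ZZ_2^{79}&\ZZ_2^{48}&\ZZ_2^{22}\oplus\ZZ_4
\end{array}
$$
$$
\begin{array}{c|cccccccc}
k&16&17&18&19&20&21&22&24\\ \hline
\text{rank}&80&6&17&6&2&6&1&1\\
\text{torsion}&\ZZ_2^{29}\oplus\ZZ_4^{14}&\ZZ_6&\ZZ_2\oplus\ZZ_4^{6}&\ZZ_2^{8}&0&0&\ZZ_2&0
\end{array}
$$

As in \cite{CLM,DWW}, we compare the cohomology of the quotient with an equivariant theory, from which it differs only along the reducible locus. With compact supports, the convenient theory is the equivariant Borel--Moore homology of the nilpotent cone. We construct integral generators for it from Laumon's strata \cite{La}. Some of them are Hall algebra products in the sense of \cite{SS}. The new step is the integral computation of their restrictions to the reducible locus. A residue formula does this up to a group of exponent $2$ (Section \ref{sec:red}). That group needs a separate argument on symmetric products of $X$ (Section \ref{sec:two}). We do not treat $g=2$ or groups of higher rank.

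\section{Equivariant cohomology}

Coefficients are in $\ZZ$ unless stated otherwise, and $\eu$ denotes the Euler class. Throughout, $g\geq3$ and $m=2g-2$.

\subsection{Transfers}
Let $G=\mathrm{SO}(3)\subset\PGL(2,\CC)$. Let $T$ be its diagonal torus, $N$ the normaliser of $T$, $s$ the generator of $N/T=\ZZ_2$, and $\sigma$ the sign local system. Recall that $H^*(BT)=\ZZ[u]$ and
$$
H^*(BN,\ZZ\oplus\sigma)=\ZZ[a,u]/(2a),\qquad H^*(BG)=\ZZ[p,w]/(2w).
$$
Here $a$ and $u$ have degrees $1$ and $2$ and coefficients in $\sigma$. On $BN$ we have $p=u^2+a^4$ and $w=au$.

By the Gysin sequence of $G/T=S^2$, the kernel of $H_G^*\to H_T^*$ is $wH_G^*$, and the push-forward $\partial:H_T^*\to H_G^{*-2}$ has image $\ker w$. Also $\partial u=2$. The Gysin sequences of $N/T$ give transfers $\tr:H_T^*\to H_N^*$ and $\tr':H_T^*\to H_N^*(\sigma)$, whose images are killed by $a$. They satisfy $\tr\circ s=\tr$ and $\tr'\circ s=-\tr'$, as well as $u\tr(x)=\tr'(ux)$ and $u\tr'(x)=\tr(ux)$.

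We need two more formulas. Since $u$ is dual to the two poles of $S^2$,
\begin{equation}\label{eq:poles}
u\cdot\partial z=\tr'(z)
\end{equation}
in $N$-equivariant cohomology. Next, let $B'\subset B$ be $N$-spaces, with coboundary $\delta$, and let $x\in H_N^*(B)$. Comparing the Gysin sequences of $B'$, $B$ and $(B,B')$ gives
\begin{equation}\label{eq:delta}
x|_{B'}=ax'\quad\Longrightarrow\quad\tr'(\tilde x)=\pm\delta x'\ \text{ for some lift }\tilde x\in H_T^*(B,B')\text{ of }x,
\end{equation}
and likewise with $\ZZ$ and $\sigma$ exchanged. All of this holds with supports, for pairs, and with coefficients in an equivariant complex.

\subsection{Framed Higgs bundles}
The topology of $\cM$ depends only on $g$, so we take $X$ non-hyperelliptic. Let $K$ be its canonical bundle and fix $x_0\in X$. Until Section \ref{sec:final} we identify $\cM$ with the moduli space of Higgs bundles.

Let $Y$ parametrise the semistable pairs $(E,\phi)$, with $\det E=\mathcal{O}$ and $\phi\in H^0(\mathrm{End}_0E\otimes K(x_0))$, together with a unimodular frame of $E_{x_0}$. It is a smooth symplectic variety of dimension $6g$. The group $\PGL(2,\CC)$ acts on it with a good quotient, and the moment map is the residue $\mu:Y\to\mathfrak{sl}_2$. The quotient of $V=\mu^{-1}(0)$ is $\cM$ (see \cite{Si,Mar}).

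Let $J$ be the Jacobian of $X$. The $T$-fixed locus of $Y$ is $\cJ=J\x H^0(K)\subset V$, and $s$ acts on it by $-1$. The reducible locus of $\cM$ is $\Sigma=\cJ/\ZZ_2$. It contains the set $\Omega$ of $2$-torsion points of $J$, and we put $\cJ^\circ=\cJ-\Omega$ and $\Sigma^\circ=\Sigma-\Omega$. The group $\Gamma=J[2]$ acts on all these spaces by tensor product.

Let $\cD$ and $\cD_T$ be the direct images on $\cM$ of the complex $R\Gamma_V\ZZ_Y[6]$, taken along the Borel constructions of $V$ for $G$ and for $T$. Pulling back the Thom class of $\mathfrak{sl}_2$ by $\mu$ gives a map $\one:\ZZ_\cM\to\cD$. Over $\cM-\Sigma$ the action is free and $\mu$ is a submersion, so the cone $\cC$ of $\one$ is supported on $\Sigma$. With $\Phi=H_c^*(\cM,\cD)$ we get an exact sequence
\begin{equation}\label{eq:les}
\cdots\to H_c^k(\cM)\to\Phi^k\overset{\rho}{\longrightarrow}H_c^k(\Sigma,\cC)\to H_c^{k+1}(\cM)\to\cdots
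\end{equation}

The Hitchin map is proper, and scaling $\phi$ contracts its base. Hence compact supports can be replaced by supports in the nilpotent cone $\Lambda\subset V$:
$$
\Phi=H^{*+6}_{G,\Lambda}(Y),\qquad\Phi_T:=H_c^*(\cM,\cD_T)=H^{*+6}_{T,\Lambda}(Y).
$$
These are the equivariant Borel--Moore homology groups of $\Lambda$. As $\dim\Lambda=3g$, they vanish in degrees below $6g-6$.

Let $\cB\subset\Lambda$ be the locus $\phi=0$. The open set of $Y$ where $E$ is semistable is a vector bundle $\cV\to\cB$, with Thom class $Z\in\Phi^{6g-6}$. Over $J$ we have $\cV=H^0(K)\oplus\cV_+\oplus\cV_-$. Here $\cV_\pm=H^0(L^{\pm2}K(x_0))$ has rank $g$, weight $\pm u$ and total Chern class $e^{-4\theta}$, where $\theta$ is the theta class.

\subsection{Building blocks}
Let $A=H^*(J)$. Take a symplectic basis $\psi_1,\ldots,\psi_{2g}$ of $A^1$, so that $\theta=\sum\theta_\alpha$ with $\theta_\alpha=\psi_{2\alpha-1}\psi_{2\alpha}$, and put $\theta^{[l]}=\theta^l/l!\in A$. Let $x_1,\ldots,x_{2g}:\Omega\to\{0,1\}$ be the corresponding coordinates. A subset $S\subset\{1,\ldots,2g\}$ gives monomials $\psi_S$ and $x_S$, and we put $n_S=2g+|S|$. Let $\tau$ be the Thom class of $J\subset\cJ$. Then $H_c^*(\cJ^\circ)=H^1_c(\cJ^\circ)\oplus\tau A$.

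\begin{lem}\label{lem:kummer}
$H_c^*(\Sigma^\circ,\ZZ\oplus\sigma)$ is the direct sum of the cyclic groups generated by the following classes.
\begin{itemize}
\item The classes $a^i\delta x_S$ with $0\leq i<n_S$. Their order is infinite for $i=0$, and $2$ otherwise.
\item The transfers of the $\tau\psi_S$ with coefficients in $\sigma^{|S|}$. Their order is infinite.
\end{itemize}
The other transfer of $\tau\psi_S$ equals $a^{n_S-1}\delta x_S$.
\end{lem}

\begin{proof}
The torus $J$ is a product of $2g$ circles with a reflection. So $H^*_{\ZZ_2}(J,\ZZ\oplus\sigma)$ is free over $\ZZ[a]/(2a)$, on Thom classes which lift $\psi_S$ and restrict to $a^{|S|}x_S$ on $\Omega$. Multiply by $\tau$, which restricts to $a^{2g}$. Then use the exact sequence of $(\cJ,\Omega)$ and (\ref{eq:delta}).
\end{proof}

The symplectic slice theorem \cite{Lo} gives the following analytic local models.
\begin{itemize}
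\item Over a neighbourhood of a point of $\Sigma^\circ$, $V$ is $\PGL(2,\CC)\x_{\CC^*}(\CC^{2g}\x\{x\cdot y=0\})$, where $x,y\in\CC^m$ have weights $\pm1$.
\item Over a neighbourhood of $\omega\in\Omega$, $Y$ is $\CC^{2g}\otimes\mathfrak{sl}_2$ with its quadratic moment map.
\end{itemize}
Both slices are cones. Hence the stalks of $\cD$ and $\cD_T$ are computed on the closed orbits. In particular $\cD|_{\Sigma^\circ}$ is the $N$-equivariant direct image of $R\Gamma_V\ZZ_Y[6]|_{\cJ^\circ}$.

\begin{lem}\label{lem:generic}
There is a class $R\in H^{2m-2}(\Sigma^\circ,\cD)$ such that $u^m\one=a^2R$ and
$$
\cD|_{\Sigma^\circ}=\bigoplus_{j\geq0}\sigma^j\cdot e_j,\qquad e_j=u^j\one\ \ (j<m),\qquad e_j=u^{j-m}R\ \ (j\geq m).
$$
\end{lem}

\begin{proof}
The complement of the quadric $x\cdot y=0$ in $\CC^r\oplus\CC^r$ retracts onto $S^{2r-1}\x S^1$. So the $T$-equivariant cohomology with supports in the quadric has a $\ZZ$-basis formed by $u^j[x\cdot y=0]$ for $j<r$ and $u^j[y=0]$ for $j\geq0$. Here $[y=0]$ can be replaced by any class which becomes $\pm u^r$ on forgetting supports. The case $r=m$ gives the stalks of $\cD$.

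Let $\mu_0$ be the diagonal entry of $\mu$, and put $\cD_0=R\Gamma_{\{\mu_0=0\}}\ZZ_Y[6]|_\cJ$. The function $\mu_0$ is Morse--Bott along $\cJ$, so the case $r=2g$ gives the stalks of $\cD_0$. They are generated by two global $N$-equivariant classes: the pull-back $\one_0$ of the Thom class by $\mu_0$, and the class $R_0$ defined by $Z|_\cJ=\tau R_0$.

On forgetting supports, $\one_0$ becomes $a^2$ and $R_0$ becomes $\eu(\cV_+\oplus\cV_-)=(-1)^gu^{2g}$. This last equality holds in $H_T^*(J)$ and on $\Omega$, hence in $H_N^*(J)$ by the proof of Lemma \ref{lem:kummer}. Computing the product of the two classes in two ways gives $(-1)^gu^{2g}\one_0=a^2R_0$.

Enlarging supports sends $\one$ to $(-1)^gu^2\one_0$, after we fix the sign of $\one$. Comparing stalks, we see that over $\Sigma^\circ$ the direct image of $\cD_0$ is $\cD\oplus\ZZ\one_0\oplus\sigma\, u\one_0$. Take $R$ to be the component of $R_0$ in $\cD$.
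\end{proof}

The other two components of $R_0$ vanish $T$-equivariantly, since $H^{4g-2}(\cJ^\circ)=H^{4g-4}(\cJ^\circ)=0$. So we identify $R$ with $R_0$ in $T$-equivariant cohomology.

Let $\hbar$ be the equivariant parameter of the circle which scales $\phi$. For $z\in\Phi_T$ with a lift which is equivariant for this circle, we forget supports and write
\begin{equation}\label{eq:phi}
\varphi(z)=\frac{z|_J}{Z|_J}=B+\hbar B'\pmod{\hbar^2},\qquad B=\sum b_ju^j,\quad B'=\sum b_j'u^j,
\end{equation}
with $b_j,b_j'\in A$. The generators $R_0$ and $\one_0$ are equivariant for the circle, and $\one_0$ now becomes $\hbar$ on forgetting supports. Therefore $B\in A[u]$, and the restriction of $z$ to $H_{T,c}^*(\cJ,\cD_0)$ is $\tau(BR_0+(-1)^gu^{2g}B'\one_0)$. Accordingly, for $B'\in u^{-m}A[u]$ we abbreviate
$$
\tr(B+\hbar B')=\tr\big(\tau BR+\tau u^mB'\one\big)\in\cE:=H_c^*(\Sigma^\circ,\cD).
$$
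This map vanishes on $\hbar A[u]$.

\begin{lem}\label{lem:omega}
Let $\omega\in\Omega$. There is a class $R_\omega$ of degree $2m-2$ such that $H^*(\cD_\omega)$ is the direct sum of the cyclic groups generated by $p^bw^i\one$, $p^bR_\omega$ and $p^bwR_\omega$, for $b,i\geq0$. The classes $p^bR_\omega$, and the classes $p^b\one$ with $b<g$, have infinite order. The others have order $2$.

Forgetting supports sends $\one$ to $w^2$ and $R_\omega$ to $(-p)^g$. In degrees at least $6g-6$ it is injective, both on $H^*(\cD_\omega)$ and on $H^*(\cD_{T,\omega})$.
\end{lem}

\begin{proof}
In the local model, $Y-V$ is homotopy equivalent to
$$
\{(y,\xi)\in Y\x S^5\mid\mathrm{Re}\langle\mu(y),\xi\rangle>0\},
$$
where $S^5$ is the unit sphere of $\mathfrak{sl}_2$. Each quadratic form $\langle\mu,\xi\rangle$ has rank $4g$. So this space retracts onto the sphere bundle of a real vector bundle of rank $4g$ over $S^5$.

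We have $H_G^*(S^5)=H^*(BG)/(w^2)\oplus\ZZ[p]\,\epsilon$, where $\deg\epsilon=5$ and $\delta\epsilon$ is twice the Thom class of $\mathfrak{sl}_2$. The Euler class of our bundle is $\pm p^g$, as one sees at a $T$-fixed point. Hence $H_G^*(Y-V)=H_G^*(S^5)/(p^g)$. The sequence of the pair $(Y,Y-V)$ now shows that forgetting supports has image $(w^2,p^g)$, and that its kernel is freely generated by the $2p^b\one$ with $b<g$. For $T$ the same argument gives a kernel in degrees at most $4g-2$.
\end{proof}

In particular $Z|_\omega=w^{2g-2}\one$. Also, every $z\in\Phi_T$ vanishes in $H^*(\cD_{T,\omega})$, because $z|_\cJ$ is a multiple of $\tau$.

\section{Homology of the nilpotent cone}

\subsection{The zero section}
The space $\cB$ is equivariantly homotopy equivalent to $\Hom(\pi_1X,\SU(2))\subset\SU(2)^{2g}$ by \cite{Das}. The Thom class of $-\Id$ in the $i$-th factor gives $\tilde\psi_i\in H_G^3(\cB)$. It restricts to $u\psi_i$ in $H_T^*(J)$ and to $wx_i$ on $\Omega$. Let $P=\sum_S\ZZ[p,w]\,\tilde\psi_S$ be the image of $H_G^*(\SU(2)^{2g})$.

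\begin{lem}\label{lem:bun}
$H_T^*(\cB)$ is torsion-free, and $H_G^*(\cB)=P+\partial H_T^*(\cB)$. Let $x\in H_T^{k+2}(\cB)$ with $k\geq0$, and write $x|_J=\sum b_ju^j$. Then:
\begin{itemize}
\item $b_0$ is divisible by $2$, and so is $b_1$ if $k\geq3$;
\item if $k=2l$, then $b_1\in\ZZ\,\theta^{[l]}$;
\item if $k=2l+1$, then $b_1\in\theta^{[l]}A^1$ and $b_2\in\theta^{[l-1]}A^1$.
\end{itemize}
\end{lem}

\begin{proof}
We first follow \cite{AB}. Up to homotopy, the space of all framed bundles fibres over $\SU(2)^{2g}$ with fibre $\Omega\SU(2)$. By Leray--Hirsch its $T$-equivariant cohomology is torsion-free. It is generated by $u$, the $\tilde\psi_i$, and the Chern classes of $R\Gamma(E)$ twisted by the character $u/2$. The Harder--Narasimhan strata have torsion-free cohomology, and their Euler classes are not zero divisors modulo any prime. So $H_T^*(\cB)$ is torsion-free and has the same generators. On $J$ the total Chern class is $(1+u)^{1-g}\exp(-\theta-\theta/(1+u))$, and this gives the three assertions on $x$.

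Next we use Newstead's argument \cite{Ne}. The product of commutators $\SU(2)^{2g}\to\SU(2)$ is a fibration over $\SU(2)-\{\Id\}$. Hence $H_G^*(\cB)/P$ embeds, with a shift, in the cohomology of the moduli space of bundles with fixed odd determinant. That is torsion-free \cite{AB}, so $wx\in P$ for all $x\in H_G^*(\cB)$. Now $wx$ vanishes in $H_T^*(J)$, where the $p^b\tilde\psi_S$ are independent. Therefore $wx\in wP$, and $x\in P+\ker w$.
\end{proof}

\subsection{The other strata}
For $0\leq d\leq g-1$, let $\Lambda_d\subset\Lambda$ be the locus where $\phi\neq0$ and $L'=\ker\phi$ has degree $-d$. The sets $\cB\cup\Lambda_0\cup\cdots\cup\Lambda_d$ are closed. Put $n=m-2d$ and
$$
F_d=\{(L',D')\mid L'\in\Pic^{-d}X,\ D'\in|L'^2K|\}.
$$
This is a $\Gamma$-cover of the symmetric product $S^nX$. The Borel construction of $\Lambda_d$ maps to $F_d$ with contractible fibres, which parametrise the extensions of $L'^{-1}$ by $L'$. So $H_G^*(\Lambda_d)=H^*(F_d)$.

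Let $\eta'\in H^2(F_d)$ be the class of the locus $x_0\in D'$. By the Lefschetz theorem for $S^nX\subset S^{n+1}X\subset\cdots$, the map
\begin{equation}\label{eq:lef}
(L',\eta'):F_d\to\Pic^{-d}X\x\PP^\infty
\end{equation}
is $n$-connected. By Poincar\'e duality, $H^*(F_d)$ is then torsion-free.

Let $Q_d$ be the stack of framed bundles $E$ with a rank one subsheaf $L'$ of degree $-d$. It is smooth over $\Pic^{-d}X$. It carries the $G$-equivariant class $\nu=c_1(L'^2_{x_0})$ and the integral $T$-equivariant class $y=(u+\nu)/2$, with $\partial y=1$. We use the semistable parts of two spaces.
\begin{itemize}
\item The cone $\Hom(E/L',L'K)$ over $Q_d$, with the virtual class given by $R\Hom(E/L',L'K)$.
\item The line bundle $\ell$ over $Q_d\x_{\Pic}F_d$ spanned by the Higgs field $E\to L'^{-1}\to L'K\to EK$, whose middle arrow vanishes on $D'$. Here $c_1(\ell)=\nu-\eta'$.
\end{itemize}
Both map properly to $\cB\cup\Lambda_0\cup\cdots\cup\Lambda_d$, and bijectively over $\Lambda_d$, where $\nu=\eta'$. Capping with a class $c$ and pushing forward gives classes $\xi_d(c)$ and $\zeta_d(c)$ respectively, of degree $6g-6+\deg c$.

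\begin{prop}\label{prop:gen}
$\Phi_T$ is torsion-free, and $\Phi=ZP+\Phi^\circ$, where $\Phi^\circ=\partial\Phi_T$. The group $\Phi^\circ$ is generated by the classes $\partial z$, for $z$ of the following types:
\begin{itemize}
\item[(i)] $z=Zx$, with $x\in H_T^*(\cB)$ of degree at least $2$;
\item[(ii)] $z=\xi_d(cy)$, with $c\in H^*(\Pic^{-d}X)[\nu]$;
\item[(iii)] $z=\zeta_d(cy)$, with $c\in H^k(F_d)$ and $k\geq n$.
\end{itemize}
\end{prop}

\begin{proof}
$H_T^*(\Lambda_d)$ is free over $H^*(F_d)$ on $1$ and $y$. Every class on $\Lambda_d$ extends to its closure by means of $\zeta_d$. So the exact sequences of the stratification are short exact, for both $G$ and $T$. By (\ref{eq:lef}), classes of degree less than $n$ on $F_d$ can also be extended by $\xi_d$. Finally $\zeta_d(c)=\partial\zeta_d(cy)$ and $\partial\zeta_d(c)=0$, and the same holds for $\xi_d$. Now apply Lemma \ref{lem:bun}.
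\end{proof}

All these classes are equivariant for the scaling action, and we compute $\varphi(z)$ by localisation. Over $L\in J$, the $T$-fixed points of $Q_d$ form two copies of $S^dX$, exchanged by $s$. On the first we have $L'=L(-D)$, $\nu=u-2\eta$ and $y=u-\eta$, where $\eta$ is the class of $x_0\in D$. Its virtual normal bundle is $\cN=R\Gamma(L^{-2}(D))$, of weight $-u$. Hence
\begin{equation}\label{eq:loc}
\varphi(z)=u\,f(c)-(1+s)f(c\eta),
\end{equation}
where, for types (ii) and (iii) respectively,
\begin{equation}\label{eq:f}
f(c)=\int\frac{c\ \eu\big((T^*S^dX+\cN^\vee)\otimes\hbar\big)}{\eu(\cN)},\qquad
f(c)=\int\frac{c}{(\hbar+\nu-\eta')\eu(\cN)}.
\end{equation}
The integrals are push-forwards to $J$, from $J\x S^dX$ and from $F_d\x S^dX$. In the first one we have used the Serre duality between $R\Hom(E/L',L'K)$ and $R\Hom(L',E/L')$.

\section{Contribution from reducibles}\label{sec:red}

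\subsection{Special points}
For $i\equiv j\pmod2$, define classes of degree $i+2j+1$ in $\cE$ by
$$
[i,j,S]=\begin{cases}a^i\,\delta x_S\cdot e_j&\text{if }j<m,\ \ 0\leq i\leq n_S-1,\\ a^{i+2}\,\delta x_S\cdot e_j&\text{if }j\geq m,\ \ -2\leq i\leq n_S-3,\end{cases}
$$
and put $[i,j,S]=0$ for larger $i$. As $u^m\one=a^2R$, multiplication by $a$ raises $i$ and multiplication by $u$ raises $j$. By Lemmas \ref{lem:kummer} and \ref{lem:generic}, $\cE$ is the direct sum of the cyclic groups generated by the $[i,j,S]$ and by the $\tr(\tau\psi_Se_j)$ with $j+|S|$ even. For $j+|S|$ odd, $\tr(\tau\psi_Se_j)$ is the class $[i,j,S]$ with $i$ maximal.

Let $\bar\cE$ be the quotient of $\cE$ by the summand $j=0$ and by the image of the coboundary $\delta:H^*(\Omega,\cD)\to\cE$. It is a subgroup of $H_c^*(\Sigma,\cC)$. It contains $\rho(\Phi^\circ)$, since $\Phi_T$ vanishes on $\Omega$.

\begin{prop}\label{prop:bar}
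$\bar\cE$ is the direct sum of the groups $\ZZ_2\cdot[i,j,S]$, for $j\geq1$ and $i\geq j+2$ in the ranges above, and of the groups $\ZZ\cdot\tr(\tau\psi_Se_j)$, for $j\geq1$ and $j+|S|$ even. Moreover $\ker\rho$ is torsion-free, and
$$
\coker\rho\cong\bar\cE/\rho(\Phi^\circ)\oplus\ZZ^\Omega,
$$
with $\ZZ^\Omega$ in degree $2m$.
\end{prop}

\begin{proof}
We index the generators of $H^*(\Omega,\cD)$ given by Lemma \ref{lem:omega} as
$$
\langle i,j,S\rangle=\begin{cases}p^{(j-i)/2}w^ix_S\one&\text{if }0\leq i\leq j,\\ p^{(j-i-2g)/2}w^{i+2}x_SR_\omega&\text{if }i\in\{-2,-1\},\ j\geq m.\end{cases}
$$
On a punctured neighbourhood of $\omega$, the class $R_\omega$ is $R$ plus terms $a^iu^j\one$. Since $p=u^2+a^4$ and $w=au$,
$$
\delta\langle i,j,S\rangle=[i,j,S]+\text{terms with larger first index}.
$$

We have $Z\tilde\psi_S|_\Omega=w^{n_S-2}x_S\one$. So the image of $\Phi=ZP+\Phi^\circ$ in $H^*(\Omega,\cD)$ is spanned by the generators with $i\geq n_S-2$. The leading terms of the other generators are exactly the non-zero $[i,j,S]$ with $i\leq j$. Each of these generators has the same order as its leading term, with one exception: $\langle0,m,S\rangle=p^{g-1}x_S\one$ has infinite order, and its coboundary has order $2$. Filtering by $i$ gives the description of $\bar\cE$. It also shows that $\ker\delta$, modulo the image of $\Phi$, is free on the classes $2p^{g-1}x_S\one$. This gives $\coker\rho$.

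As $\Phi_T$ is torsion-free, the torsion of $\Phi$ is $w\Phi=wZP$. This group injects into $H^*(\Omega,\cC)$.
\end{proof}

\subsection{Induced classes}
Let $V_+\subset V$ be the locus where the first vector of the frame lies in a $\phi$-invariant line subbundle of degree $0$ belonging to $\cJ^\circ$. It is a vector bundle over $\cJ^\circ$. For $x\in A[u]$, let $\Ind(x)\in\Phi^\circ$ be the push-forward of $\tau x$ along $G\x_TV_+\to V$.

Near $\cJ^\circ$ this map has two smooth branches, exchanged by $s$. So $\rho(\Ind x)$ is the transfer of $\tau x$ times the class of one branch. The attracting set of $\cJ$ in $Y$ has normal bundle $\cV_+^\vee\oplus(\cV_-\otimes\hbar)$. In it, $V_+$ is cut out by one entry of $\mu$, of weight $u+\hbar$. In the branch, $V_+$ is a divisor of weight $-u$. The ratio of the class of the branch to $R$ is therefore, up to sign,
$$
\frac{(u+\hbar)\eu(\cV_+)}{u\,\eu(\cV_+\otimes\hbar)}\equiv\lambda:=1-\hbar\Big(\frac{g-1}{u}+\frac{4\theta}{u^2}\Big)\pmod{\hbar^2}.
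$$
Thus $\rho(\Ind x)=\pm\tr(x\lambda)$. Let $\cQ$ be the quotient of $\bar\cE$ by these classes. For $x\in A$ and $j<m$, write $t_j(x)=\tr(\tau xe_j)$. In $\cQ$ we have
\begin{equation}\label{eq:elim}
\tr\Big(\sum_{j\geq0}c_ju^j\Big)=t_{m-2}(4\theta c_0)+t_{m-1}\big((g-1)c_0+4\theta c_1\big)\qquad(c_j\in A).
\end{equation}

This eliminates the generators $\tr(\tau\psi_Se_j)$ with $j\geq m$. Those of finite order leave relations behind, which are non-trivial only for $j=m$ and $|S|$ odd. In that case, by Proposition \ref{prop:bar}, the generator has order $2$ in $\bar\cE$ if $|S|\geq3$ and is zero if $|S|=1$. So $\cQ$ is the direct sum of the cyclic groups generated by:
\begin{itemize}
\item the $[i,j,S]$ with $j\geq1$ and $i\geq j+2$, where $i\leq n_S-1$ for $j<m$ and $i\leq n_S-4$ for $j\geq m$, of order $2$;
\item the $t_j(\psi_S)$ with $1\leq j\leq m-2$ and $j+|S|$ even, of infinite order;
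\item the $t_{m-1}(\psi_S)$ with $|S|$ odd, of order $m$ if $|S|\geq3$ and of order $g-1$ if $|S|=1$.
\end{itemize}

\subsection{The relations}\label{subsec:rel}
For $k$ even and a function $h:\Omega\to\ZZ_2$, put
$$
\beta_k(h)=a^{2g+k-1}\,\delta h\cdot e_{m-1}.
$$
This class has degree $6g-6+k$, and it vanishes exactly when $h$ is a polynomial of degree less than $k$. Let $\cS_k=\{\beta_k(h)\mid\deg h\leq k+1\}$. This group contains $t_{m-1}(A^k)$. For $k$ odd we put $\beta_k=0$ and $\cS_k=0$. An element $b=\sum b_S\psi_S$ of $A$ defines the function $\bar b=\sum b_Sx_S$.

\begin{lem}\label{lem:rel}
Let $z\in\Phi_T^{6g-4+k}$, and suppose that $B'\in u^{-1}A[u]$ in (\ref{eq:phi}). Then $\partial z|_\Sigma$ has a lift to $\cE$ of the form
\begin{equation}\label{eq:lift}
\tr\Big(\frac{\varphi(z)-b_0}{u}\Big)+v\,e_{m-1},\qquad\text{where $v$ is torsion and }a^2v=\tr'(\tau b_0).
\end{equation}
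Consequently, in $\cQ/\cS_k$,
$$
\rho(\partial z)=t_{m-2}\big(b'_{-1}+4\theta b_1\big)+t_{m-1}\big(b_0'+(g-1)b_1+4\theta b_2\big)+\beta_k(\bar b_0).
$$
\end{lem}

\begin{proof}
As $z$ vanishes on $\Omega$, it lifts to $H_c^*(\Sigma^\circ,\cD_T)$. The restriction of the lift to $\cJ^\circ$ is given by $\varphi(z)$, up to a term in $H_c^1(\cJ^\circ)\,u^jR$. We remove that term by adding coboundaries of classes $u^jR_\omega$.

Apply $\partial$ to the lift, subtract $\tr((\varphi-b_0)/u)$, and call the result $\sum v_je_j$. By (\ref{eq:poles}),
$$
\sum_{j\neq m-1}v_je_{j+1}+a^2v_{m-1}R=u\sum v_je_j=\tr'(\tau b_0)R .
$$
So only $v=v_{m-1}$ can be non-zero, and it satisfies the stated equation. Since $\varphi(\partial z)=(\varphi-s\varphi)/u$, the pull-back of $v$ to $\cJ^\circ$ vanishes. Hence $v$ is torsion.

By Lemma \ref{lem:kummer}, these conditions force $v=0$ for $k$ odd, and $ve_{m-1}\in\beta_k(\bar b_0)+\cS_k$ for $k$ even. Now use (\ref{eq:elim}).
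\end{proof}

\begin{prop}\label{prop:rel}
In degree $6g-6+k$, the image of $\rho(\Phi^\circ)$ in $\cQ/\cS_k$ is generated by
\begin{align*}
U_l=l\,t_{m-2}(\theta^{[l]})+\beta_k(\overline{\theta^{[l]}})&\qquad\text{if }k=2l-2,\\
(g-1-l)\,t_{m-1}(\theta^{[l]}A^1)&\qquad\text{if }k=2l+1.
\end{align*}
\end{prop}

\begin{proof}
We go through the generators of Proposition \ref{prop:gen}. All of them turn out to satisfy the hypothesis of Lemma \ref{lem:rel}.

\smallskip\noindent\emph{Type} (i). Here $B=x|_J$ and $B'=0$, and we use Lemma \ref{lem:bun}. For $k=2l-2$ we get a multiple of $4U_l$. For $k=2l+1$, the class $(g-1)t_{m-1}(b_1)$ vanishes in $\cQ$, and $4\theta b_2\in4l\,\theta^{[l]}A^1$. This gives a listed relation, because $4l\equiv-4(g-1-l)\pmod m$.

\smallskip\noindent\emph{Type} (ii). The top Chern class of $T^*S^dX$ is $\binom md$ times the class of a point \cite{Mac}. So (\ref{eq:f}) gives, modulo $\hbar A[u]$,
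$$
f(c\eta)\equiv0,\qquad f(c)\equiv\pm\binom md\,c|_{\nu=u}\,\Big(\lambda+\frac{d\hbar}{u}\Big).
$$
Thus $b_0=0$. The second term of (\ref{eq:loc}) contributes nothing to (\ref{eq:lift}), as $\tr\circ s=\tr$ and $su=-u$. The first term vanishes in $\cQ$, because $m$ divides $d\binom md$.

\smallskip\noindent\emph{Type} (iii). Here $\varphi(z)$ depends only on the image under (\ref{eq:lef}) of the Poincar\'e dual of $c$. That map is onto in the relevant degrees. So we may assume that the image is $C\x\PP^r$, where $C$ is a product, over the $g$ handles, of $k_0$ points, $k_1$ circles and $k_2$ tori. Put $e=k_0-d-1$. Then
$$
\epsilon:=k-n=n-k_1-2k_2-2r=2e+k_1-2r\geq0 .
$$

Write $\theta(2L-D)$ for the pull-back of $\theta$ by $(L,D)\mapsto L^2(-D)$. By Riemann--Roch,
$$
1/\eu(\cN)=\pm(u-\eta)^{g-1-d}\exp\big(-\theta(2L-D)/(u-\eta)\big).
$$
To integrate over $S^dX$, we replace each $\theta_\alpha(D)$ by $\eta$, discard the other monomials in $H^1(S^dX)$, and take the coefficient of $\eta^d$ (see \cite{Mac}). This can be done one handle at a time. Take the class of a point, a circle or a torus in the variable $L'=L-D$, and multiply it by $u-\eta-\theta_\alpha(2L-D)$. It becomes, respectively,
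$$
\varpi+\nu\theta_\alpha,\qquad u\psi_i,\qquad\nu-4\theta_\alpha,\qquad\text{where }\varpi=\eta(u-\eta)=\frac{u^2-\nu^2}{4}.
$$
Let $\psi$ be the product of the $k_1$ classes $\psi_i$, and put
$$
\Theta=\varpi^e\,u^{k_1}\psi\prod_{\text{points}}\Big(1+\frac{\nu\theta_\alpha}{\varpi}\Big)\prod_{\text{tori}}(\nu-4\theta_\alpha).
$$
As $\Theta$ is invariant under $s$, formula (\ref{eq:loc}) becomes
$$
\varphi(z)=\pm\big(\Res_{\nu=u}+\Res_{\nu=-u}\big)\frac{(u+\nu)\,\Theta\,d\nu}{4(\nu+\hbar)^{r+1}}.
$$
We move the contour to $\nu=-\hbar$ and $\nu=\infty$. This gives $\varphi=\pm(\varphi_\infty-\varphi_0)$. Each of $\varphi_0$ and $\varphi_\infty$ equals
$$
\tfrac14\big(u\Theta_r+\Theta_{r-1}\big)-\tfrac14\hbar\,(r+1)\big(u\Theta_{r+1}+\Theta_r\big),
$$
where $\sum\Theta_i\nu^i$ is the expansion of $\Theta$ at $0$ or at $\infty$. By Lemma \ref{lem:rel} we need $b_0$ and $b'_{-1}+4\theta b_1$, and for $k$ odd also $b_0'+(g-1)b_1+4\theta b_2$.

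At $\nu=0$, the term of $\Theta_i$ of lowest order in $u$ is $\vartheta_i\,u^{\epsilon+2(r-i)}$, where
$$
\vartheta_i=4^{i-e}\,\theta^{[i]}\,\psi\prod_{\text{tori}}(-4\theta_\alpha).
$$
Since $(r+1)\vartheta_{r+1}=4\theta\vartheta_r$, the class $\varphi_0$ has
$$
B=\tfrac14\vartheta_ru^{\epsilon+1}+\cdots,\qquad B'=-\theta\vartheta_ru^{\epsilon-1}+\cdots.
$$
As $\epsilon\equiv k\pmod2$, it contributes zero to each of the required expressions.

At $\nu=\infty$, the $\Theta_i$ are polynomials in $u$, and
$$
\Theta\equiv(-4)^{-e}\,u^{k_1}\psi\,\nu^{2e+k_2}e^{-4\theta/\nu}\pmod{u^{k_1+2}}.
$$
Put $l=2e+k_2-r+1$ and $M=(-4)^{e-r+k_2}$. Note that $k_1\equiv k\pmod 2$, and that $M$ is an integer if $k_1\leq1$. There are three cases.
\begin{itemize}
\item $k_1\geq2$. The contribution is zero.
\item $k_1=0$. Then $k=2l-2$, $b_0=-M\theta^{[l]}$ and $4b_1=M\theta^{[l-1]}$. We get $\pm MU_l$.
\item $k_1=1$. Then $k=2l+1$, $b_0'=0$, $b_1=-M\psi\theta^{[l]}$ and $4b_2=M\psi\theta^{[l-1]}$. We get $\pm M(g-1-l)\,t_{m-1}(\psi\theta^{[l]})$.
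\end{itemize}
The value $M=1$ is attained for $k_2=0$, $r=e=l-1$ and $d=g-l-k_1$. This covers $1\leq l\leq g-k_1$. For the other values of $l$ the listed relations are trivial.
\end{proof}

\section{The remaining $2$-torsion}\label{sec:two}

It remains to find the intersection of $\rho(\Phi^\circ)\subset\cQ$ with $\cS_k$, for $k=0,2,\ldots,2g$.

\subsection{The case $k<2g$}
We identify $H^n(F_d)$ with $H_n(F_d)$. The fibre of $F_0\to J$ over $\omega\in\Omega$ is a copy $\PP_\omega$ of $|K|$. Its normal bundle is $T^*\PP^{g-1}(1)$, so its self-intersection is $\pm1$. Consider the map
\begin{equation}\label{eq:double}
F_d\x S^dX\to F_0,\qquad(L',D',D)\mapsto(L'(D),D'+2D).
\end{equation}
For $c\in H_n(F_d)$, let $h_c(\omega)\in\ZZ_2$ be the intersection number of $\PP_\omega$ with the image of $c\x[S^dX]$.

\begin{lem}\label{lem:whit}
Let $1\leq d\leq g-2$, and let $c\in H_n(F_d)$ have zero image under (\ref{eq:lef}). Then $\rho(\zeta_d(c))=\beta_n(h_c+h')$ for some $h'$ of degree at most $n$.
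\end{lem}

\begin{proof}
Write $F=F_d$. Let $\Psi\subset F\x J$ be the locus where $\Hom(L',L)\neq0$, and put
$$
\tilde I=\{(L',D',D,D_2)\in F\x S^dX\x S^dX\mid D'+D+D_2\in|K|\}.
$$
This is finite and flat over $|K|$, so it has dimension $g-1$. The rule $L=L'(D)$ maps it onto $I=\Psi\cap s\Psi$, and $s$ exchanges $D$ and $D_2$.

\smallskip\noindent\emph{Step 1: $\tilde I$ is irreducible.}
The variety $O\subset X^m$ of ordered reduced canonical divisors is irreducible, by the uniform position theorem \cite[III.1]{ACGH}. Let $\chi$ be a character of $\pi_1X$ of order $2$, and let $\chi_i$ be its pull-back from the $i$-th factor. We must see that $\chi_1\cdots\chi_n$ is non-trivial on $O$. Otherwise, by symmetry and because $0<n<m$, every $\chi_i\chi_j$ is trivial on $O$.

The map $O\to X^{g-1}$ is generically Galois with group $\mathfrak{S}_{g-1}$, so it has only one quadratic subcover. For $g\geq4$, this cannot correspond to both $\chi_1\chi_2$ and $\chi_1\chi_3$. For $g=3$ it is ramified, so it does not correspond to $\chi_1\chi_2$.

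\smallskip\noindent\emph{Step 2: for $i=2n+2g$ and $i=2n+2g+1$, every class in $H^i_{\ZZ_2,\Psi\cup s\Psi}(F\x\cJ,\sigma)$ is a transfer.}
The real codimension of $I$ is $2n+2g+2$, so restriction to the complement of $I$ is injective. There the group is $H_j(\Psi,I)$, with $j=2g$ or $j=2g-1$. By Step 1, $H_{2g-2}(I)$ injects into the homology of the projective variety $\Psi$. Hence $H_j(\Psi)\to H_j(\Psi,I)$ is onto.

\smallskip\noindent\emph{Step 3: the universal class.}
We repeat the proof of Lemma \ref{lem:rel} with $F$ as a space of parameters. Cap $y$ with the fundamental class of $\ell$, and push it forward to $F\x Y$ instead of $Y$. Over $F\x\Sigma$ the result $\mathbf z$ is supported on the image of $\Psi$, and we keep these supports throughout.

The non-equivariant cohomology of $F\x\Omega$, with any supports, vanishes above degree $2n$. So Lemma \ref{lem:omega} shows, as before, that $\mathbf z$ vanishes on $F\x\Omega$. Let
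$$
\mathbf v\in H^{2n+2g}_{\ZZ_2,\Psi\cup s\Psi}(F\x\cJ,F\x\Omega;\sigma)
$$
be the coefficient of $e_{m-1}$ in the resulting lift of $\partial\mathbf z$. Since $\varphi(\zeta_d(cy))=0$, formula (\ref{eq:lift}) gives $\rho(\zeta_d(c))=(\int_Fc\,\mathbf v)\,e_{m-1}$.

By (\ref{eq:poles}), (\ref{eq:loc}) and $\tr'\circ(1+s)=0$, we have $a^2\mathbf v=\tr'(f_{-1})$. Here $f_{-1}\in H_{2g-2}(\Psi)$ is the coefficient of $u^{-1}$ in $1/(\eu(\ell)\eu(\cN))$ at $\hbar=0$.

Let $\mathcal T=H^0(K|_{D+D'})^\vee$. In K-theory,
$$
-\cN^\vee=\ell\otimes R\Gamma(\mathcal O(D+D'))=\ell\otimes(\mathcal T+1-g).
$$
So $1/(\eu(\ell)\eu(\cN))=\pm\sum_ic_i(\mathcal T)(\nu-\eta')^{n+d-g-i}$, and $f_{-1}=\pm c_{n+d-g+1}(\mathcal T)$. By Porteous' formula for $H^0(K)\to\mathcal T^\vee$, this is $\pm[\tilde I]$. Thus $a^2\mathbf v=\tr'[\tilde I]$.

\smallskip\noindent\emph{Step 4: solving for $\mathbf v$.}
Multiplication by $a$ is bijective on the equivariant cohomology of $F\x\Omega$ above degree $2n$. So the equivariant class $[\tilde I]$ restricts there to $a^3\mathbf v_0$ for a unique $\mathbf v_0$. By (\ref{eq:delta}), $\tr'[\tilde I]=\delta(a^2\mathbf v_0)$.

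By Step 2, $\mathbf v$ is a transfer plus a coboundary $\delta\mathbf v_1$. Then $\delta(a^2(\mathbf v_1-\mathbf v_0))=0$, so $a^2(\mathbf v_1-\mathbf v_0)$ is the restriction of a class of degree $2n+2g+1$. That class is a transfer by Step 2, so it vanishes on $F\x\Omega$. Hence $\mathbf v_1=\mathbf v_0$.

Finally we localise modulo $2$ for the involution. The class $[\tilde I]$ is the pull-back of the class of $|K|\subset S^mX$ to $F\x S^dX\x S^dX$. The fixed locus is $F\x S^dX$, of real codimension $2d$, and it maps to $S^mX$ through (\ref{eq:double}). So $\int_Fc\,[\tilde I]$ restricts at $\omega$ to $a^{4g-2d}h_c(\omega)$. As $4g-2d=2g+n+2$, we get $\int_Fc\,\mathbf v_0=a^{2g+n-1}h_c$. The transfer in $\mathbf v$ accounts for $h'$.
\end{proof}

\begin{lem}\label{lem:cube}
Let $1\leq d\leq g-2$. Every monomial of degree $n+1$ is the leading term of $h_c$, for some $c\in H_n(F_d)$ with zero image under (\ref{eq:lef}).
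\end{lem}

\begin{proof}
Let $\gamma_1,\ldots,\gamma_{2g}$ be the standard loops on $X$. Let $C$ be the free $\ZZ[H_1X]$-module on their lifts $\mathbf e_i$. Give its exterior algebra the Koszul differential $\mathrm d\mathbf e_i=\gamma_i-1$. Let $\mathbf s_1,\ldots,\mathbf s_{4g}\in C$ be the sides of the fundamental polygon, and put
$$
\mathbf f=\sum_i\mathbf s_i,\qquad\Delta=\sum_{i<j}\mathbf s_i\mathbf s_j,\qquad\Delta^{[d]}=\Delta^d/d!\,.
$$
By induction on the number of sides, $(1+\mathbf f)e^\Delta=\prod_i(1+\mathbf s_i)$. The first handle has sides $\mathbf e_1,\gamma_1\mathbf e_2,-\gamma_2\mathbf e_1,-\mathbf e_2$. It contributes to this product the factor
\begin{equation}\label{eq:handle}
1+(1-\gamma_2)\mathbf e_1+(\gamma_1-1)\mathbf e_2+(\gamma_1+\gamma_2+\gamma_1\gamma_2-1)\mathbf e_1\mathbf e_2 ,
\end{equation}
and the other handles are similar.

Let $\chi:H_1X\to\CC^*$ be a non-trivial character. Then $H_j(S^jX,\chi)=\bigwedge^jH_1(X,\chi)$ is the kernel of $\mathrm d$ on $\bigwedge^j(C_\chi/\mathbf f)$, and addition of divisors induces the exterior product. If $\chi^2=1$, the cellular approximation of the diagonal shows that $\Delta$ is the class of $X\to S^2X$, $x\mapsto2x$. So $\Delta^{[d]}$ is the class of $S^dX\to S^{2d}X$, $D\mapsto 2D$. For $j=m$ the group is a line, which we trivialise by
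$$
\det\nolimits_\chi(\mathrm dx)=x\,\mathbf f\in\textstyle\bigwedge^{2g}C_\chi=\CC .
$$

We claim that $\det_\chi[\,|K|\,]=\pm\chi(\gamma)$ for a fixed sign and a fixed $\gamma\in H_1X$. As $|K|$ is simply connected, the left side is a regular function of $\chi\neq1$. It has no zeros, because $|K|$ has self-intersection $\pm1$. By Hartogs' theorem it is a unit on $(\CC^*)^{2g}$, hence a constant times $\chi(\gamma)$.

To find the constant, take $\chi(\gamma_1)=-1$ and $\chi(\gamma_i)=1$ for $i>1$. The class $\Delta$ is twice the bivector dual to the intersection form. So $2^{1-g}\Delta^{[g-1]}$ is a rational class of self-intersection $\pm1$, and it equals $\pm[\,|K|\,]$. Now $\mathrm d(\mathbf e_1\Delta^{[g-1]})=-2\Delta^{[g-1]}$, and $\mathbf e_1\Delta^{[g-1]}\mathbf f=\pm2^g$ by (\ref{eq:handle}). This proves the claim.

Let $|S|=n+1$. A product of $n$ distinct loops is a singular cube in $S^nX$. Lifting such cubes to $F_d$ turns $c=\mathrm d\mathbf e_S$ into an integral $n$-cycle. It projects to zero in $S^nX$. So its $\Gamma$-invariant part vanishes rationally, and it has zero image under (\ref{eq:lef}). Comparing components for the characters of $\Gamma$, we find that the image of $c\x[S^dX]$ in $H_m(F_0)$ is
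$$
\pm\big(\mathbf e_S\,\Delta^{[d]}\,\mathbf f\big)\cdot[\PP_\omega]
$$
for some $\omega$, where the coefficient is read in $\ZZ[\Gamma]$.

Modulo $2$, the factor (\ref{eq:handle}) is $(1+(1+\gamma_2)\mathbf e_1)(1+(1+\gamma_1)\mathbf e_2)$. So the coefficient is $\prod_{i\notin S}(1+\gamma_{i^*})$, where $i^*$ is the other index in the handle of $i$. Hence $h_c$ is the characteristic function of a coset of $\langle\gamma_{i^*}\mid i\notin S\rangle$. Its leading term is $\prod_{i\in S}x_{i^*}$.
\end{proof}

\begin{prop}\label{prop:low}
For $k\leq2g-2$, the image of $\rho(\Phi^\circ)$ in $\cQ$ contains $\cS_k$.
\end{prop}

\begin{proof}
This image is stable under $\Gamma$. The group $\Gamma$ fixes all the $t_j(\psi_S)$, and it acts on $\beta_k(h)$ by translating $h$. So $\gamma_i-1$ acts on the leading term of $h$ as $\partial/\partial x_i$. It is therefore enough to find relations $\beta_k(h)$ with every leading term of degree $k+1$.

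For $0<k<2g-2$ these are given by Lemmas \ref{lem:whit} and \ref{lem:cube}, with $n=k$. For $k=0$ and $k=2g-2$, apply $\gamma_i-1$ to a relation congruent to $U_1$ or to $U_g$. The derivatives of $\bar\theta$ are all the monomials of degree $1$, and those of $x_1\cdots x_{2g}$ are all the monomials of degree $2g-1$.
\end{proof}

\subsection{The case $k=2g$}
Here $\cS_{2g}=\ZZ_2\cdot t_{m-1}(\theta^{[g]})$, and this class survives.

\begin{prop}\label{prop:top}
The image of $\rho(\Phi^\circ)$ in $\cQ$ is zero in degree $8g-6$.
\end{prop}

\begin{proof}
Let $d\geq1$. Then $p$ restricts to $\eta'^2$ on $\Lambda_d$. Since $2g\geq n+4$, duality and (\ref{eq:lef}) give $H^{2g}(F_d)=\eta'^2H^{2g-4}(F_d)$. For $d=0$, every $c\in H^{2g}(F_0)$ comes from $H_c^*(F_0-\bigcup\PP_\omega)$. Then $\zeta_0(c)$ is pushed forward from $G\x_TV_+$, so it is an induced class. Hence in degree $8g-6$ the group $\Phi^\circ$ is generated by induced classes and by the following two families.
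\begin{itemize}
\item The classes $p\,\partial z$, with $z$ as in Proposition \ref{prop:gen}. Multiplying (\ref{eq:lift}) by $u^2+a^4$ gives $\tr(uB)$. By (\ref{eq:elim}), this equals $t_{m-1}(4\theta b_0)=0$.
\item The classes $Z\partial x$, with $x\in H_T^{2g+2}(\cB)$. The case $x=u^{g+1}$ belongs to the first family, so we may assume that $x|_\Omega=0$. Then $x$ and $\partial x$ lift to classes relative to $\Omega$. Multiplication by $u$ is injective on $H_N^*(J,\Omega)$, and $b_0\in A^{2g+2}=0$. So (\ref{eq:poles}) gives $\partial x|_J=\tr(B/u)$, where $B=x|_J$. By (\ref{eq:elim}), $\rho(Z\partial x)=t_{m-1}((g-1)b_1+4\theta b_2)$. This vanishes, because $b_1$ is even by Lemma \ref{lem:bun}.\qedhere
\end{itemize}
\end{proof}

\section{Final result}\label{sec:final}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By (\ref{eq:les}) and Proposition \ref{prop:bar}, the torsion of $H_c^{*+1}(\cM)$ is that of $\cQ/\rho(\Phi^\circ)$. The relations are given by Propositions \ref{prop:rel}, \ref{prop:low} and \ref{prop:top}.
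\begin{itemize}
\item Dividing by the $\cS_k$ with $k\leq2g-2$ removes the classes $[i,m-1,S]$ with $i\geq n_S-2$, except for the generator of $\cS_{2g}$. That generator gives (c). The other surviving classes $[i,j,S]$ give the groups $\ZZ_2$ of (a), with $k=|S|$.
\item The class $t_{m-2}(\theta^{[l]})$ spans a direct summand $\ZZ$, and the second term of $U_l$ spans one of the summands $\ZZ_2$ of (a). The relation $U_l$ replaces these two by $(\ZZ\oplus\ZZ_2)/(l,1)\cong\ZZ_{2l}$.
\item For $l\leq g-1$, the classes $\theta^{[l]}\psi_i$ are non-empty signed sums of disjoint sets of monomials. So $\theta^{[l]}A^1$ is a direct summand of rank $2g$ of $A^{2l+1}$. The relations for $k=2l+1$ then give (b).\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rank}]
Let $IC$ be the intersection complex of $\cM$, normalised to start in degree $0$. We use two known results.
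\begin{itemize}
\item By \cite{Mau}, the cohomology sheaves of $IC$ on $\Sigma^\circ$ are $\sigma^j(-j)$ in degree $2j$, for $0\leq j\leq m-2$. Its stalks on $\Omega$ are $\QQ(-2b)$ in degree $4b$, for $0\leq b\leq g-1$.
\item By \cite{Dav}, the direct image of the dualising complex of the stack of semistable Higgs bundles, on the moduli space, is pure. Purity is an \'etale local property and is unaffected by a smooth factor, so it also holds with fixed determinant. Hence $\cD\otimes\QQ$ is the direct sum of $IC$ and a complex supported on $\Sigma$.
\end{itemize}

Let $\cC'$ be the cone of $\QQ_\cM\to IC$. The summand supported on $\Sigma$ has no stalks in degree $0$, so it splits off from (\ref{eq:les}). What remains is the sequence
$$
\cdots\to H_c^k(\cM,\QQ)\to IH_c^k(\cM,\QQ)\to H_c^k(\Sigma,\cC')\to\cdots
$$
On the character variety, where $\Sigma=(\CC^*)^{2g}/\ZZ_2$, this is a sequence of mixed Hodge structures.

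Over $\Sigma^\circ$, the complex $\cC'$ consists of the summands $1\leq j\leq m-2$ of Lemma \ref{lem:generic}. By Proposition \ref{prop:bar}, $H_c^*(\Sigma,\cC')$ has the following graded pieces.
\begin{itemize}
\item The space $\QQ^\Omega$, of degree $2m$ and type $(m,m)$.
\item The classes $t_j(\psi_S)$ with $1\leq j\leq m-2$ and $j+|S|$ even. They have degree $2g+2j+|S|$ and type $(j+|S|,j+|S|)$.
\end{itemize}
By Proposition \ref{prop:rel}, the image of $IH_c^*(\cM,\QQ)$ is spanned by the classes $t_{m-2}(\theta^{[l]})$ with $1\leq l\leq g$. These have degree $6g-8+2l$ and type $(m-2+2l,m-2+2l)$. The formula follows.
\end{proof}

\end{document}
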